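\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Regularity of Nevanlinna domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevanlinna domains, the images of the disc under bounded univalent functions
from model spaces, are the obstruction to uniform approximation by polyanalytic
polynomials. Their boundaries can have any dimension between $1$ and $2$. We
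show that they nevertheless have a regularity theory. If $f$ maps the disc
conformally onto a Nevanlinna domain which is a John domain, then $f''/f'$ is
area integrable, and so harmonic measure is rectifiable. We also determine the
closure of the Nevanlinna quasidiscs in the Teichm\"uller topology. For an
arbitrary Nevanlinna domain, harmonic measure is rectifiable off the set of
points where the complement looks like a slit along a sequence of scales. An
example shows that this set can carry a harmonic measure singular to length.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Douglas, Shapiro and Shields \cite{DSS} identifies the
functions of the Hardy space $H^2$ in the unit disc $\D$ which admit a
pseudocontinuation of bounded type across $\T=\partial\D$. They are the elements
of the model spaces
$$
K_\varTheta=H^2\ominus\varTheta H^2,
$$
where $\varTheta$ is an inner function. We study the geometry of the domain
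$f(\D)$ when such a function $f$ is bounded and univalent.

These domains come from approximation theory. A bounded simply connected domain
$\Omega$ is called a \emph{Nevanlinna domain} if $\ov w$ agrees on
$\partial\Omega$, almost everywhere in the sense of conformal mappings, with a
quotient of two functions from $H^\infty(\Omega)$. For a conformal map
$f\colon\D\to\Omega$ this means that, for some inner function $\varTheta$,
\begin{equation}\label{nev}
\varTheta\ov f\in H^\infty
\end{equation}
in the sense of boundary values; see \cite{CFP,F06}. Every bounded
$f\in K_\varTheta$ satisfies \eqref{nev}, and \eqref{nev} implies
$f\in K_{z\varTheta}$. Let $\varGamma$ be a Jordan curve and let $n\ge2$. By
\cite{F96} and \cite[Theorem~2.2]{CFP}, the $n$-analytic polynomials
$\sum_{k<n}\ov z^kp_k(z)$ are dense in $C(\varGamma)$ exactly when the interior
of $\varGamma$ is not a Nevanlinna domain. Thus one wants to know which curves
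can bound a Nevanlinna domain.

If the quotient above is holomorphic near $\partial\Omega$ and continuous up to
$\partial\Omega$, then the boundary is piecewise analytic, by Sakai's theorem
\cite{Sak}. Without this assumption the subject has developed through
increasingly irregular examples. The boundary can be nowhere analytic
\cite{M97}, of class $C^1$ but not $C^{1,\alpha}$ \cite{F06,BF},
non-rectifiable \cite{M16}, or of dimension $\log_23$ \cite{M18}. See also
\cite{VV} for a comparison with Sakai's theorem. Baranov, Belov, Borichev and
Fedorovskiy \cite{BBBF} (see also \cite{BelF}) described the model spaces which
contain bounded univalent functions, and returned to the question of how
irregular the images can be. Belov, Borichev and Fedorovskiy \cite{BBF} then
showed that the accessible boundary can have any dimension in $[1,2]$.

In the opposite direction, ellipses and polygons are excluded by analytic
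continuation. To our knowledge, however, no general regularity property of
Nevanlinna domains was known, nor any geometric test that applies to a fractal
curve. The present paper provides both.

Let $m$ and $A$ be normalized Lebesgue measures on $\T$ and $\D$. If $\varTheta$
has zeros $a_k$ and singular measure $\mu$, we put
$$
M(\varTheta)=\int_\D\log\frac1{|\varTheta|}\,dA
=\frac12\sum_k(1-|a_k|^2)+\mu(\T)<\infty .
$$
A bounded simply connected domain $\Omega=f(\D)$ is a \emph{John domain} if and
only if there are $L\ge1$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{john}
|f'(\rho\zeta)|\le L|f'(r\zeta)|\Bigl(\frac{1-\rho}{1-r}\Bigr)^{\alpha-1},
\qquad \zeta\in\T,\quad 0\le r\le\rho<1;
\end{equation}
see \cite[Theorem~5.2]{Pom}. Every bounded quasidisc is a John domain.

We call $\zeta\in\T$ \emph{regular} if $f'$ has a finite non-zero
non-tangential limit at $\zeta$. By theorems of McMillan, Makarov and
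Pommerenke \cite[Chapter~6]{Pom}, the part of harmonic measure coming from
regular points is \emph{rectifiable}: it is absolutely continuous with respect
to length and is carried by countably many rectifiable curves. The remaining
part is singular to length.

Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a bounded univalent function satisfying \eqref{nev}, for instance
one from $K_\varTheta$. If $f(\D)$ is a John domain, then
\begin{equation}\label{L1}
\int_\D\Bigl|\frac{f''}{f'}\Bigr|\,dA\le C(L,\alpha)\,M(\varTheta).
\end{equation}
In particular, $\log f'\in H^2$, the function $f'$ is outer, and the harmonic
measure of $f(\D)$ is rectifiable.
\end{theorem}

By a change of variables, \eqref{L1} says that the Riemann map $f^{-1}$ lies in
the Sobolev space $W^{2,1}(\Omega)$. For quasidiscs there is a converse, which
describes the Nevanlinna domains up to an arbitrarily small quasiconformal
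distortion. Write $\|b\|_\B=\sup_\D(1-|z|^2)|b'(z)|$ for the Bloch seminorm.

\begin{theorem}\label{closure}
Let $f$ map $\D$ conformally onto a bounded quasidisc $\Omega$. The following
conditions are equivalent.

$(i)$ For every $K>1$ there is a $K$-quasiconformal homeomorphism of $\C$ which
maps $\Omega$ conformally onto a Nevanlinna domain.

$(ii)$ For every $\delta>0$ there is a conformal map $F$ of $\D$ onto a
Nevanlinna quasidisc with $\|\log F'-\log f'\|_\B<\delta$.

$(iii)$ For every $\eps>0$,
$$
\int_{\{z\colon(1-|z|^2)|f''(z)/f'(z)|>\eps\}}\frac{dA(z)}{1-|z|^2}<\infty .
$$
\end{theorem}

Condition $(iii)$ is the one found by Monreal Gal\'an and Nicolau \cite{MN} for
$\log f'$ to lie in the Bloch closure of $H^2\cap\B$.

We turn to arbitrary Nevanlinna domains. The \emph{width} of a planar set is the
least width of a strip containing it. We call $w\in\partial\Omega$ a
\emph{slit point} if
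$$
\liminf_{s\to0}\frac1s\width\bigl(\ov B(w,s)\setminus\Omega\bigr)=0,
$$
where $\ov B(w,s)$ is the closed disc with centre $w$ and radius $s$.

\begin{theorem}\label{dich}
Let $f$ map $\D$ conformally onto a Nevanlinna domain. For almost every
$\zeta\in\T$, either $\zeta$ is regular or $f(\zeta)$ is a slit point.
\end{theorem}

This alternative is an almost everywhere analogue of the division of free
boundary points into regular and singular ones by Caffarelli \cite{Caf} and
Sakai \cite{Sak}. Here, however, the second case can be the typical one. In
particular, the John condition cannot be dropped from Theorem~\ref{main}.

\begin{theorem}\label{example}
There is a Jordan Nevanlinna domain whose harmonic measure is singular to
length.
\end{theorem}

Combining Theorems~\ref{main} and~\ref{dich} with \cite[Theorem~2.2]{CFP}, we
obtain geometric conditions for approximation.

\begin{corollary}\label{approx}
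Let $\varGamma$ be a Jordan curve with interior $\Omega=f(\D)$, and let $n\ge2$.
The $n$-analytic polynomials are dense in $C(\varGamma)$ in each of the
following cases.

$(a)$ $\Omega$ is a John domain and $f''/f'\notin L^1(A)$.

$(b)$ The harmonic measure of $\Omega$ is not absolutely continuous with respect
to length, and $\C\setminus\Omega$ has positive lower area density at every
point of $\varGamma$.
\end{corollary}

Case $(a)$ includes the von Koch snowflake, which has no regular points
\cite[Section~VII.2]{GM}. It also includes every rectifiable quasicircle whose
interior is not a Smirnov domain.

The key to Theorem~\ref{main} is a subharmonic function built from the
pseudocontinuation of $f$. It shows that the pseudocontinuation behaves like a
Schwarz reflection outside a family of hyperbolic discs centred at a Blaschke
sequence. This is proved in Section~2, and Theorem~\ref{main} is deduced in
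Section~3. Section~4 contains the proof of Theorem~\ref{closure}, and Section~5
those of Theorems~\ref{dich} and~\ref{example}.

\section{Preliminary observations}

The letters $C,c$ denote positive constants, absolute unless the context
indicates otherwise. For $\lambda\in\D$ put
$$
\varphi_\lambda(z)=\frac{z-\lambda}{1-\ov\lambda z},\qquad
D(\lambda,t)=\{z\in\D\colon|\varphi_\lambda(z)|<t\}.
$$
Recall that $|\varphi_\lambda(z)|$ is a metric on $\D$. Let $\mathcal S$ be the
compact class of univalent functions $F$ with $F(0)=0$, $F'(0)=1$. For a
univalent $f$ we write
$$
R(z)=(1-|z|^2)|f'(z)|,\qquad
f_\lambda=\frac{f\circ\varphi_{-\lambda}-f(\lambda)}
{(1-|\lambda|^2)f'(\lambda)}\in\mathcal S ,
$$
and $S_f$ denotes the Schwarzian derivative. We use the following standard facts
\cite[Chapter~1]{Pom}:
\begin{equation}\label{koebe}
\frac{R(z)}4\le\dist\bigl(f(z),\partial f(\D)\bigr)\le R(z),\qquad
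\Bigl|(1-|z|^2)\frac{f''(z)}{2f'(z)}-\ov z\Bigr|\le2 ,
\end{equation}
as well as $\|\log f'\|_\B\le6$ and $(1-|z|^2)^2|S_f(z)|\le6$. In particular,
$R(z)\asymp R(\lambda)$ on $D(\lambda,9/10)$. If $f$ is bounded, then
$R(z)\to0$ as $|z|\to1$.

In the next three lemmas $f$ is any bounded univalent function satisfying
\eqref{nev}. Let $h\in H^\infty$ have boundary values $\varTheta\ov f$, and put
$$
g=\frac h\varTheta,\qquad \phi=g-\ov f,\qquad q=\frac{|\phi|}R .
$$
The function $\phi$ is harmonic off the zeros of $\varTheta$.

\begin{lemma}\label{point}
We have $|h-\varTheta\ov f|\le R$ in $\D$, that is, $|\varTheta|\,q\le1$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\D$. Since $f$ is univalent, $\varphi_\lambda/(f-f(\lambda))$ is
analytic and bounded. Hence
$$
I=\bigl(h-\ov{f(\lambda)}\varTheta\bigr)\frac{\varphi_\lambda}{f-f(\lambda)}
\in H^\infty ,
$$
and $|I|=1$ a.e.\ on $\T$. The inequality $|I(\lambda)|\le1$ is our assertion.
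\end{proof}

The following computation is the basis of the proof of Theorem~\ref{main}.

\begin{lemma}\label{lap}
On the open set where $\varTheta\ne0$ and $q>19$,
$$
\Delta\log(1+q)\ge\frac2{(1-|z|^2)^2}.
$$
\end{lemma}

\begin{proof}
In this proof $\partial$ and $\ov\partial$ refer to the variable $w=f(z)$. Then
$\ov\partial\phi=-1$ and $\partial\phi=J$, where $J=g'/f'$. Put $p=|\phi|$ and
$a=(J\ov\phi+\phi)/(2p)$. From $2p\,\partial p=J\ov\phi-\phi$,
$\partial\ov\partial p^2=|J|^2+1$ and the parallelogram identity we get
$$
\partial p=a-\frac\phi p,\qquad \partial\ov\partial p=\frac{|a|^2}p .
$$
Further, $\partial\ov\partial\log R=-R^{-2}$, so that
$\partial\ov\partial R\ge-1/R$. The second inequality in \eqref{koebe} says that
$|\partial R|\le2$.

Let $P=p+R$. Then $\partial P=a+e$ with $|e|\le3$. By the Cauchy--Schwarz
inequality,
$$
|\partial P|^2\le P\Bigl(\frac{|a|^2}p+\frac9R\Bigr),
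\qquad\text{while}\qquad
P\,\partial\ov\partial P\ge P\Bigl(\frac{|a|^2}p-\frac1R\Bigr).
$$
Therefore $\partial\ov\partial\log P\ge-10/(PR)$. As $1+q=P/R$, we obtain
$$
\partial\ov\partial\log(1+q)\ge\frac1{R^2}\Bigl(1-\frac{10}{1+q}\Bigr)
\ge\frac1{2R^2}.
$$
It remains to multiply by $4|f'|^2$.
\end{proof}

\begin{lemma}\label{key}
There are points $z_j\in\D$ such that $|\varphi_{z_j}(z_k)|\ge1/2$ for $j\ne k$,
\begin{equation}\label{blaschke}
\sum_j(1-|z_j|)\le CM(\varTheta),
\end{equation}
and outside $\bigcup_jD(z_j,1/2)$ we have $\varTheta\ne0$ and $|\phi|\le59R$.
\end{lemma}

\begin{proof}
Off the zeros of $\varTheta$ define
$$
U=\max\Bigl(\log\frac{1+q}{20},\,0\Bigr),\qquad v=U+\log|\varTheta| .
$$
Both functions are continuous there, and subharmonic by Lemma~\ref{lap}. By
Lemma~\ref{point}, $\log|\varTheta|\le v\le0$. Hence $v$ extends to a
subharmonic function in $\D$. Its Riesz measure $\nu$ satisfies
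$$
\int\log\frac1{|\varphi_\lambda(z)|}\,d\nu(\lambda)\le-v(z)
\le\log\frac1{|\varTheta(z)|}.
$$
Integration with respect to $dA(z)$ gives
\begin{equation}\label{nu}
\int(1-|\lambda|^2)\,d\nu(\lambda)\le2M(\varTheta).
\end{equation}

Let $\{z_j\}$ be a maximal subset of $\{\varTheta=0\}\cup\{q>59\}$ with the
stated separation. Only \eqref{blaschke} needs proof. The discs
$\ov D(z_j,1/2)$ have bounded overlap. So, in view of \eqref{nu} and the
definition of $M(\varTheta)$, it is enough to show that
$\nu_j:=\nu(D(z_j,1/2))\ge c$ whenever $\varTheta$ has no zeros in
$\ov D(z_j,1/2)$.

For such $j$, the function $V=U\circ\varphi_{-z_j}$ is non-negative and
subharmonic in a neighbourhood of $\{|\xi|\le1/2\}$. Moreover, $V(0)>\log3>1$,
and $\Delta V\ge2$ wherever $V>0$. In the disc $|\xi|<1/2$ write $V=H-G$, where
$H$ is harmonic and $G\ge0$ is the Green potential of a measure of mass $\nu_j$.
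Then $\int G\,dA\le C\nu_j$. By Harnack's inequality, $H\ge1/3$ for $|\xi|<1/4$.
On the part of this smaller disc where $V=0$ we have $G\ge1/3$, so this part has
area at most $C\nu_j$. The rest also has area at most $C\nu_j$, because
$\Delta V\ge2$ there. Thus $\nu_j\ge c$.
\end{proof}

We also need a known estimate going back to Metzger \cite{Met}. We include a
short proof of the uniform version, by a standard argument with the Schwarzian.

\begin{lemma}\label{metz}
For every $F\in\mathcal S$ we have $\int_\D|F'|^{-1}\,dA\le C$.
\end{lemma}

\begin{proof}
Replacing $F$ by $F(rz)/r$, we may assume that the integral is finite. The
function $y=(F')^{-1/2}=\sum y_nz^n$ satisfies $y''=-\frac12S_Fy$. Hence
$\int|y''|^2(1-|z|^2)^4\,dA\le9\int|y|^2\,dA$, that is,
$$
\sum_{n\ge2}\frac{24n(n-1)}{(n+2)(n+3)}\cdot\frac{|y_n|^2}{n+1}
\le9\sum_{n\ge0}\frac{|y_n|^2}{n+1}.
$$
The first fraction is at least $10$ for $n\ge6$, and $y_0,\dots,y_5$ are bounded
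by the compactness of $\mathcal S$. So
$\int|y|^2dA=\sum|y_n|^2/(n+1)\le C$.
\end{proof}

\section{Proof of the main result}

Take the points $z_j$ from Lemma~\ref{key} and put
$$
T=\bigcup_j\ov D(z_j,0.7),\qquad T'=\bigcup_jD(z_j,0.8).
$$
By \eqref{blaschke},
\begin{equation}\label{Tsize}
\int_{T'}\frac{dA(z)}{1-|z|}\le CM(\varTheta).
\end{equation}

\step1 We show that
\begin{equation}\label{repr}
|f''(z)|\le C\int_T\frac{|f'(\lambda)|}{|1-\ov\lambda z|^3}\,dA(\lambda),
\qquad z\in\D\setminus T'.
\end{equation}
Fix a smooth function $\eta$ with $0\le\eta\le1$, equal to $1$ for
$|\xi|\le0.6$ and to $0$ for $|\xi|\ge0.7$. Put
$$
\chi=\prod_j(1-\eta\circ\varphi_{z_j}),\qquad \Phi=\chi\phi .
$$
Since the points $z_j$ are separated,
$|\nabla^k\chi(\lambda)|\le C(1-|\lambda|)^{-k}$ for $k=1,2$. If $\lambda$ is in
the support of $\chi$, then $D(\lambda,0.1)$ meets none of the discs
$D(z_j,1/2)$. Hence $\phi$ is harmonic and bounded by $CR(\lambda)$ in
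$D(\lambda,0.1)$, and $|\nabla\phi(\lambda)|\le C|f'(\lambda)|$. It follows that
$\Phi$ is smooth in $\D$, that $|\Phi|\le59R$, and that
$$
|\Delta\Phi(\lambda)|\le C\frac{|f'(\lambda)|}{1-|\lambda|}\,
\mathbf 1_T(\lambda).
$$
In particular, $\Phi(z)\to0$ as $|z|\to1$, and
$\int(1-|\lambda|)|\Delta\Phi|\,dA\le C\int|f'|\,dA<\infty$. Applying Green's
formula in $r\D$ and letting $r\to1$, we get
$$
\Phi(z)=\frac12\int_T\log|\varphi_\lambda(z)|\,\Delta\Phi(\lambda)\,dA(\lambda).
$$

Let $z\notin T'$. Near $z$ we have $\Phi=g-\ov f$, so that
$\partial_{\ov z}^2\Phi=-\ov{f''}$. Also,
$$
\partial_z\log|\varphi_\lambda(z)|
=\frac{1-|\lambda|^2}{2(z-\lambda)(1-\ov\lambda z)},
$$
and $|z-\lambda|\ge0.1\,|1-\ov\lambda z|$ for $\lambda\in T$. Therefore
$\bigl|\partial_{\ov z}^2\log|\varphi_\lambda(z)|\bigr|
\le C(1-|\lambda|)|1-\ov\lambda z|^{-3}$. Differentiating twice under the
integral sign gives \eqref{repr}.

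\step2 The John condition is used only to prove that
\begin{equation}\label{schur}
\int_\D\frac{|f'(\lambda)|}{|f'(z)|\,|1-\ov\lambda z|^3}\,dA(z)
\le\frac{C(L,\alpha)}{1-|\lambda|},\qquad\lambda\in\D .
\end{equation}
Write $\lambda=(1-\ell)\zeta$ with $\zeta\in\T$. The disc is covered by the sets
$$
X_k=\{z\in\D\colon2^k\ell\le|1-\ov\lambda z|<2^{k+1}\ell\},
\qquad k\ge0,\quad 2^k\ell<2 .
$$
Put $\lambda_k=\max(1-2^k\ell,0)\,\zeta$. For $z\in X_k$ we have
$1-|\lambda_k|\asymp|1-\ov\lambda_kz|\asymp2^k\ell$. So, after the substitution
$z=\varphi_{-\lambda_k}(\xi)$, we have $|dz/d\xi|\asymp2^k\ell$ and
$|f'(z)/f'(\lambda_k)|\asymp|f_{\lambda_k}'(\xi)|$ on $X_k$. By
Lemma~\ref{metz},
$$
\int_{X_k}\frac{|f'(\lambda_k)|}{|f'(z)|}\,dA(z)\le C(2^k\ell)^2 .
$$
By \eqref{john}, $|f'(\lambda)|\le L2^{k(1-\alpha)}|f'(\lambda_k)|$. Thus $X_k$
contributes at most $CL2^{-k\alpha}/\ell$ to the integral in \eqref{schur}, and
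we sum over $k$.

\step3 By \eqref{repr}, \eqref{schur} and \eqref{Tsize},
$$
\int_{\D\setminus T'}\Bigl|\frac{f''}{f'}\Bigr|\,dA
\le C(L,\alpha)\int_T\frac{dA(\lambda)}{1-|\lambda|}
\le C(L,\alpha)M(\varTheta).
$$
On $T'$ we use $|f''/f'|\le6/(1-|z|^2)$ and \eqref{Tsize}. This proves
\eqref{L1}. Finally,
$$
\int_\D\Bigl|\frac{f''}{f'}\Bigr|^2(1-|z|^2)\,dA
\le6\int_\D\Bigl|\frac{f''}{f'}\Bigr|\,dA<\infty ,
$$
so $\log f'\in H^2$. Hence $f'$ is outer and almost every point of $\T$ is
regular. \qed

\section{Proof of Theorem~\ref{closure}}

Put $b=\log f'$. There is $\delta_0>0$ such that every locally univalent $F$
with $\|\log F'-b\|_\B<\delta_0$ maps $\D$ conformally onto a bounded quasidisc.
Indeed, $(1-|z|^2)^2|S_F-S_f|\le C\delta_0$, so $F$ is univalent with a
quasiconformal extension by Ahlfors' theorem \cite{Ahl}. It is bounded because
\eqref{john} gives $|F'(z)|\le C(F)(1-|z|)^{\alpha-1-\delta_0}$.

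The equivalence of $(i)$ and $(ii)$ is a standard application of holomorphic
motions. Let $F$ be as in $(ii)$, with $\delta<\delta_0$. The functions
$F_\lambda$ defined by $F_\lambda(0)=f(0)$ and
$\log F_\lambda'=(1-\lambda)b+\lambda\log F'$ are univalent for
$|\lambda|<\delta_0/\delta$. By S\l odkowski's theorem \cite{Slo},
$F_1\circ f^{-1}$ extends to a $K$-quasiconformal homeomorphism of $\C$ with
$K=(\delta_0+\delta)/(\delta_0-\delta)$. This gives $(i)$. Conversely, let
$\Psi$ be as in $(i)$, with Beltrami coefficient $\mu_\Psi$ of norm $k>0$; the
case $k=0$ is trivial. Include $\Psi$ in a holomorphic family $\Psi_\lambda$,
$|\lambda|<1$, with coefficients $\lambda\mu_\Psi/k$. For fixed $z$, the
quantity $(1-|z|^2)(\log\Psi_\lambda'\circ f)'(z)$ is holomorphic in $\lambda$,
bounded by $12$, and zero at $\lambda=0$. By the Schwarz lemma, $F=\Psi\circ f$
satisfies $\|\log F'-b\|_\B\le12k$.

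Suppose that $(ii)$ holds, and take $\delta=\eps/2$. On the set in $(iii)$ we
have $(1-|z|^2)|F''/F'|>\eps/2$. So the integral in $(iii)$ is at most
$(2/\eps)\int|F''/F'|\,dA$, which is finite by Theorem~\ref{main}.

It remains to derive $(ii)$ from $(iii)$. We construct $F$ as a limit of
rational functions, treating one scale at a time. For $n\ge1$ put
$\ell_n=2^{-n}$ and
$$
D_n=\{|z|<1+\tfrac14\ell_n\},\quad D_n'=\{|z|<1+\tfrac3{16}\ell_n\},\quad
d_n(z)=\ell_n+\max(1-|z|,0).
$$
Thus $D_{n+1}\subset D_n'\subset D_n$. Let $z^{(n)}$ be the point of the disc
$\{|\xi|\le1-\ell_n\}$ nearest to $z$.

\begin{lemma}\label{sum}
Let $u_j$, $j\ge1$, be analytic in $D_j'$, with $|u_j|\le N(\ell_j/d_j)^2$. Then
$u=\sum u_j$ converges locally uniformly in $\D$, $\|u\|_\B\le CN$, and
$$
\Bigl|\sum_{j<n}u_j(z)-u(z^{(n)})\Bigr|\le CN,\qquad z\in D_n .
$$
\end{lemma}

\begin{proof}
Convergence is clear. For $z\in D_{j+1}$, Cauchy's estimate on the disc of
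radius $d_j(z)/16$ about $z$ gives $|u_j'(z)|\le CN\ell_j^2/d_j(z)^3$. Since
$\sum_j\ell_j^2(\ell_j+y)^{-3}\le C/y$ for $y>0$, the Bloch estimate follows.
Now let $z\in D_n$, so that $|z-z^{(n)}|\le2\ell_n$. For $j<n$ we have
$|u_j(z)-u_j(z^{(n)})|\le CN\ell_n/\ell_j$, and for $j\ge n$ we have
$|u_j(z^{(n)})|\le N(\ell_j/\ell_n)^2$. Sum over $j$.
\end{proof}

Fix small numbers $\eps,\eta>0$. Until Step~4, the constants do not depend on
$n$, $\eps$, $\eta$, or on the integer $k$ introduced in Step~3.

\step1 We split the Bergman reproducing formula for $b'$ according to the size
of $(1-|z|^2)|b'|$, as in \cite{GZ,MN}. For $n\ge2$, divide the annulus
$1-\ell_n\le|z|<1-\ell_{n+1}$ into $2^n$ equal sectors $Q$, the \emph{boxes of
generation $n$}. The boxes of generation $1$ are the two halves of the disc
$|z|<3/4$. For a box $Q$ of generation $n$, let $a_Q$ be the point of modulus
$1-\ell_n$ on its axis, and put
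$$
\ell_Q=\ell_n,\qquad t_Q(z)=\frac{\ell_n}{1-\ov a_Qz}.
$$
For $a\in Q$ and $z\in D_n$ we have $|1-\ov az|\ge\ell_n/4$ and
$|1-\ov az|\asymp d_n(z)+\theta$, where $\theta\in[0,\pi]$ is the angle between
$z$ and $a_Q$. Hence, in $D_n$,
\begin{equation}\label{tsum}
|t_Q|\le4,\qquad
\sum_{Q\text{ of generation }n}|t_Q|^3\le C(\ell_n/d_n)^2 .
\end{equation}
Define
$$
\tau_Q(z)=\int_Q\frac{b'(a)}{\ov a}\,
\frac{(1-|a|^2)^{20}}{(1-\ov az)^{21}}\,dA(a),\qquad
\beta_Q=\sup_{a\in Q}(1-|a|^2)|b'(a)|\le6 .
$$
Then $|\tau_Q|\le C\beta_Q|t_Q|^{21}$ in $D_n$. The reproducing formula with the
weight $(1-|a|^2)^{20}$ says that $\sum_Q\tau_Q'=b'$ in $\D$.

Call $Q$ \emph{bad} if $\beta_Q>\eps$. The function $(1-|z|^2)|b'(z)|$ is
Lipschitz in the hyperbolic metric, with an absolute constant. So each bad box
contains a point $a$ such that this function exceeds $\eps/2$ on $D(a,c\eps)$.
These discs have bounded overlap, and $(iii)$ yields
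\begin{equation}\label{bad}
\sum_{Q\text{ bad}}\ell_Q<\infty .
\end{equation}
Let $\tau_n$ be the sum of $\tau_Q$ over the bad boxes of generation $n$, and
let $\tau=\sum\tau_n$. By \eqref{tsum}, $|\tau_n|\le C(\ell_n/d_n)^2$ in $D_n$.
Lemma~\ref{sum}, applied to the boxes which are not bad, shows that
\begin{equation}\label{taub}
\|\tau-b\|_\B\le C\eps .
\end{equation}
We take $\eps$ so small that $\|\tau\|_\B\le7$.

\step2 Starting from $F_1(z)=z$, we shall construct rational functions $F_n$
without poles in $D_n$, with $F_n(0)=0$, and functions $e_j$ analytic in $D_j'$,
such that
\begin{equation}\label{ind}
F_n'=\exp\sum_{j<n}(\tau_j+e_j)\ \text{ in }D_n,\qquad
|e_j|\le\eta(\ell_j/d_j)^2\ \text{ in }D_j' .
\end{equation}
Suppose that $F_n$ and $e_1,\dots,e_{n-1}$ are known, and put
$u=\tau+\sum_{j<n}e_j$. By Lemma~\ref{sum}, $\|u\|_\B\le7+C\eta\le8$ if $\eta$
is small, and $|\log F_n'(z)-u(z^{(n)})|\le C$ in $D_n$.

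Let $Q$ be of generation $n$, let $z\in D_n$, and put
$p=|\varphi_{a_Q}(z^{(n)})|$. Then
$$
1-p^2\ge\frac{\ell_n^2}{|1-\ov a_Qz^{(n)}|^2}\ge c|t_Q(z)|^2,
$$
and so
$$
|u(z^{(n)})-u(a_Q)|\le4\log\frac{1+p}{1-p}\le C+8\log\frac1{|t_Q(z)|}.
$$
Since $a_Q^{(n)}=a_Q$, we conclude that
\begin{equation}\label{weight}
c|t_Q(z)|^8\le\Bigl|\frac{F_n'(z)}{F_n'(a_Q)}\Bigr|\le C|t_Q(z)|^{-8},
\qquad z\in D_n .
\end{equation}

\step3 For a bad box $Q$ of generation $n$ put
$$
h_Q=F_n'\,\tau_Q\,\frac{e^{\tau_n}-1}{\tau_n},\qquad
H_Q=\frac{h_Q}{F_n'(a_Q)\,t_Q^{11}} ,
$$
where $(e^x-1)/x$ is understood as an entire function. Then
$\sum_Qh_Q=F_n'(e^{\tau_n}-1)$. By \eqref{weight}, $|H_Q|\le C|t_Q|^2$ in $D_n$.
Cauchy's estimate gives $|H_Q'|\le C|t_Q|^2/\ell_n$ in $D_n'$, whereas
$|t_Q'|=|a_Q||t_Q|^2/\ell_n\ge|t_Q|^2/(2\ell_n)$.

So $H_Q\circ t_Q^{-1}$ has derivative bounded by $C$ in $t_Q(D_n')$, which is a
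disc of radius at most $4$. By Jackson's theorem, for every $k\ge1$ there is a
polynomial $p_Q$ of degree at most $k$ with $|H_Q-p_Q(t_Q)|\le C/k$ in $D_n'$.
Let $W_Q$ be the primitive of $F_n'(a_Q)t_Q^{11}p_Q(t_Q)$ which vanishes at $0$.
It is a polynomial in $t_Q$ of degree at most $k+10$. Using \eqref{weight}
again, we get
$$
|W_Q'-h_Q|\le\frac Ck|F_n'(a_Q)|\,|t_Q|^{11}\le\frac Ck|F_n'|\,|t_Q|^3
\qquad\text{in }D_n' .
$$
Set $F_{n+1}=F_n+\sum_QW_Q$. By \eqref{tsum} and the boundedness of $\tau_n$,
$$
F_{n+1}'=F_n'e^{\tau_n}(1+E_n),\qquad
|E_n|\le\frac Ck(\ell_n/d_n)^2\quad\text{in }D_n' .
$$
Choose $k=k(\eta)$, independent of $n$, so large that $e_n=\log(1+E_n)$
satisfies \eqref{ind}. This completes the induction.

\step4 The functions $F_n$ converge locally uniformly to a function $F$ with
$\log F'=\tau+\sum e_j$. By \eqref{taub} and Lemma~\ref{sum},
$\|\log F'-b\|_\B\le C(\eps+\eta)$, which we can make smaller than
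$\min(\delta,\delta_0)$. Then $F$ maps $\D$ conformally onto a bounded
quasidisc, and satisfies \eqref{john} with some exponent $\alpha'>0$. By
Lemma~\ref{sum},
$$
|F_n'(z)|\le C|F'(z^{(n)})|\le C(F)(1-|z|)^{\alpha'-1},\qquad z\in\D .
$$
Thus the functions $F_n$ are equicontinuous, and $F_n\to F$ uniformly on
$\ov\D$.

By \eqref{bad}, there is a Blaschke product $B$ with a simple zero at the origin
and a zero of order $k+10$ at $a_Q$ for each bad $Q$. On $\T$ we have
$\ov z=1/z$ and $\ov{t_Q(z)}=\ell_Qz/(z-a_Q)$. Hence $B\ov F_n\in H^\infty$ for
all $n$, and so $B\ov F\in H^\infty$. Therefore $F(\D)$ is a Nevanlinna domain.
\qed

\section{Arbitrary Nevanlinna domains}

\subsection*{Proof of Theorem~\ref{dich}}
We use the notation of Section~2, with $\Omega=f(\D)$ and $J=g'/f'$.

\step1 We claim that $\varTheta^2J\in H^\infty$. Fix $\lambda\in\D$ and put
$h_1=h-\ov{f(\lambda)}\varTheta$. By Lemma~\ref{point},
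$|h_1|\le R+|f-f(\lambda)|\le CR(\lambda)$ in $D(\lambda,1/2)$. Since
$\varTheta^2g'=h_1'\varTheta-h_1\varTheta'$, Cauchy's estimate gives
$|\varTheta(\lambda)^2g'(\lambda)|\le C|f'(\lambda)|$, as claimed.

Consequently, there is a set $Z\subset\T$ of full measure such that, at every
$\zeta\in Z$, the functions $f$ and $J$ have finite non-tangential limits and
$|\varTheta|$ has non-tangential limit $1$.

\step2 Let $\zeta\in Z$. A \emph{limit map at $\zeta$} is a function
$F=\lim f_{\lambda_k}\in\mathcal S$, where $\lambda_k\to\zeta$ radially. We show
that $\partial F(\D)$ lies on a line. Put
$$
G_k=\frac{g\circ\varphi_{-\lambda_k}-\ov{f(\lambda_k)}}
{(1-|\lambda_k|^2)\ov{f'(\lambda_k)}} .
$$
By Lemma~\ref{point} and the definition of $J$,
$$
|G_k(\xi)-\ov{f_{\lambda_k}(\xi)}|
\le\frac{(1-|\xi|^2)|f_{\lambda_k}'(\xi)|}
{|\varTheta(\varphi_{-\lambda_k}(\xi))|},\qquad
G_k'=\frac{f'(\lambda_k)}{\ov{f'(\lambda_k)}}\,
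(J\circ\varphi_{-\lambda_k})\,f_{\lambda_k}' .
$$
The points $\varphi_{-\lambda_k}(\xi)$ tend to $\zeta$ non-tangentially, locally
uniformly in $\xi$. Hence, along a subsequence, $G_k\to A_1F+A_0$ with constants
$A_0,A_1$, where
\begin{equation}\label{slope}
A_1=J(\zeta)\lim_{k\to\infty}\frac{f'(\lambda_k)}{\ov{f'(\lambda_k)}} .
\end{equation}
By \eqref{koebe}, $|A_1w+A_0-\ov w|\le4\dist(w,\partial F(\D))$ for
$w\in F(\D)$. So $\ov w=A_1w+A_0$ on $\partial F(\D)$. This boundary has more
than one point, and therefore the equation defines a line. It follows that
either $F(\D)$ is a half-plane, or $\C\setminus F(\D)$ is contained in a line.

\step3 We show that, for almost every $\zeta$ such that $f(\zeta)$ is not a slit
point, all limit maps at $\zeta$ are maps onto half-planes. It is enough to
consider, for each $n\ge1$, the set
$$
Z_n=\bigl\{\zeta\in Z\colon
\width\bigl(\ov B(f(\zeta),s)\setminus\Omega\bigr)\ge s/n
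\text{ for all }s<1/n\bigr\}.
$$
It is measurable, since $\width(\ov B(w,s)\setminus\Omega)$ is upper
semicontinuous in $w$. By Fatou's theorem, for almost every $\zeta\in Z_n$ we
have $m(\varphi_\lambda(Z_n))\to1$ as $\lambda\to\zeta$ radially. Fix such a
point $\zeta$.

The class $\mathcal S$ is bounded in $H^{1/4}$. So there is an absolute constant
$C_0$ such that $|f_\lambda|\le C_0$ on a subset of $\T$ of measure at least
$1/2$. For $\lambda$ close to $\zeta$ this subset meets $\varphi_\lambda(Z_n)$.
In other words, $|f(\zeta')-f(\lambda)|\le C_0R(\lambda)$ for some
$\zeta'\in Z_n$. Taking $s=R(\lambda)$ in the definition of $Z_n$, we get
$$
\width\bigl(\ov B(0,C_0+1)\setminus f_\lambda(\D)\bigr)\ge1/n .
$$
If $f_{\lambda_k}\to F$, then every compact subset of $F(\D)$ lies in
$f_{\lambda_k}(\D)$ for large $k$. Hence $\C\setminus F(\D)$ cannot be contained
in a line, and $F(\D)$ is a half-plane by Step~2.

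\step4 Suppose that all limit maps at $\zeta\in Z$ are maps onto half-planes,
that is, have the form $\xi/(1-\kappa_0\xi)$ with $|\kappa_0|=1$. After a
rotation, $\zeta=1$. Put
$$
\kappa(r)=\frac12f_r''(0)=(1-r^2)\frac{f''(r)}{2f'(r)}-r,\qquad
t=\frac12\log\frac{1+r}{1-r}.
$$
Then $|\kappa(r)|\to1$ and $(1-r^2)^2S_f(r)=S_{f_r}(0)\to0$ as $r\to1$. Direct
differentiation gives
$$
\frac{d\kappa}{dt}=\kappa^2-1+\frac12(1-r^2)^2S_f(r),\qquad
\frac d{dt}\log R(r)=2\re\kappa .
$$
Thus $x=\re\kappa$ satisfies $dx/dt=-2(1-x^2)+o(1)$. For each $\delta>0$ and all
large $t$, we have $dx/dt\le-\delta$ whenever $|x|\le1-\delta$. As
$\limsup|x|\le1$, it follows that $x\to1$ or $x\to-1$. The first case is
impossible because $R$ is bounded. So $\kappa\to-1$, and the only limit map is
$\xi/(1+\xi)$.

The boundary of its image is the line $\ov w=1-w$. By \eqref{slope},
$J(1)f'(r)/\ov{f'(r)}\to-1$. Being continuous, $\arg f'(r)$ therefore has a
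finite limit. Since $\log f'$ is a Bloch function, $\arg f'$ is bounded in every
Stolz angle at $\zeta$. By Plessner's theorem, $\log f'$ has a finite
non-tangential limit at almost every point with this property. Together with
Step~3, this completes the proof. \qed

\subsection*{Proof of Theorem~\ref{example}}
As in \cite{M16,BBF}, we proceed by successive rational perturbations. Our
building block attaches a bubble to the domain through a narrow neck. Its cost
in the Blaschke sum is $\eps$, while the harmonic measure of the neck is of
order $\sqrt\eps$. For $0<\eps\le1/4$ put
$$
H(t)=\frac\eps{1-e^{-\eps}t},\qquad \Psi(s)=s+H(e^s).
$$
The difference quotient of a function at a pair of equal points means its
derivative.

\begin{lemma}\label{model}
The difference quotients of $\Psi$ do not vanish in the half-plane $\re s\le0$.
If $\eps$ is small enough, then $|s_0\Psi''(s_0)/\Psi'(s_0)|>1/2$ for
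$s_0=-\sqrt\eps$.
\end{lemma}

\begin{proof}
Put $x=s-\eps$ and $x'=s'-\eps$, so that $\re x,\re x'\le-\eps$. Since
$H(e^s)=\frac\eps2(1-\coth\frac x2)$, the partial fraction expansion gives
\begin{equation}\label{pf}
\frac{\Psi(s)-\Psi(s')}{s-s'}
=1+\eps\sum_{j\in\mathbb Z}\frac1{(x-2\pi ij)(x'-2\pi ij)} .
\end{equation}
Let $2\pi ik$ and $2\pi ik'$ be points of $2\pi i\mathbb Z$ nearest to $x$ and
$x'$. Then $|x-2\pi ij|\ge\pi|j-k|$, and similarly for $x'$. By the
Cauchy--Schwarz inequality, the terms with $j\ne k,k'$ contribute at most
$\eps/3$ in modulus.

If $k\ne k'$, each of the two remaining terms contributes at most $1/\pi$, and
$2/\pi+\eps/3<1$. If $k=k'$, we may assume that $k=0$, and it suffices to show
that $|1+\eps/(xx')|>\eps/3$. This is clear if $|xx'|\ge2\eps$. Otherwise, say,
$|x|\le\sqrt{2\eps}$. Since $\re(x+\eps/x')\le-\eps$, we get
$$
\Bigl|1+\frac\eps{xx'}\Bigr|=\frac{|x+\eps/x'|}{|x|}
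\ge\sqrt{\frac\eps2}>\frac\eps3 .
$$

Finally, \eqref{pf} gives $\Psi'(s)=1+\eps/x^2+O(\eps)$ and
$\Psi''(s)=-2\eps/x^3+O(\eps)$ for $|x|\le1$. So $\Psi'(s_0)\to2$ and
$|s_0\Psi''(s_0)|\to2$ as $\eps\to0$.
\end{proof}

Call a rational function \emph{admissible} if it has no poles in $\ov\D$ and its
difference quotients do not vanish there.

\begin{lemma}\label{bubble}
Let $F$ be admissible and let $\eps$ be as small as Lemma~\ref{model} requires.
Let $P_n$ be the Taylor polynomial of $zF'(z)$ of degree $n-1$, and put
$$
F_n(z)=F(z)+\frac1nP_n(z)H(z^n).
$$
Then $F_n\to F$ uniformly on $\ov\D$. For large $n$, the function $F_n$ is
admissible, and $(1-|z|)|F_n''(z)/F_n'(z)|>1/2$ at the points
$z=\gamma e^{-\sqrt\eps/n}$, $\gamma^n=1$.
\end{lemma}

\begin{proof}
Here the constants depend on $F$ and $\eps$. We have $P_n\to zF'$ uniformly in a
neighbourhood of $\ov\D$. Hence, on $\ov\D$,
\begin{equation}\label{pert}
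|F_n-F|\le\frac Cn,\qquad |F_n'-F'|\le\frac Cn+C|z|^{n-1}.
\end{equation}
Moreover,
\begin{equation}\label{resc}
\frac{n\bigl(F_n(\gamma e^{s/n})-F(\gamma)\bigr)}{\gamma F'(\gamma)}
\longrightarrow\Psi(s)
\end{equation}
locally uniformly in $\re s<\eps$, and uniformly over the $n$-th roots of unity
$\gamma$. Evaluating the first two derivatives in \eqref{resc} at $s_0$, we get
the last assertion from Lemma~\ref{model}.

Suppose that, for infinitely many $n$, the difference quotient of $F_n$ vanishes
at some pair $z_n,z_n'\in\ov\D$. The difference quotients of $F$ are bounded
away from zero on $\ov\D$. So the first estimate in \eqref{pert} gives
$|z_n-z_n'|\le C/n$, and the second then shows that $n(1-|z_n|)$ is bounded.
Thus $z_n=\gamma_ne^{s_n/n}$ and $z_n'=\gamma_ne^{s_n'/n}$, where
$\gamma_n^n=1$ and $s_n,s_n'$ stay in a compact subset of $\{\re s\le0\}$. By
\eqref{resc}, some difference quotient of $\Psi$ vanishes in this half-plane,
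contrary to Lemma~\ref{model}.
\end{proof}

Put $\eps_j=(j+j_0)^{-2}$, with $j_0$ large. Start from $f^0(z)=z$, and obtain
$f^j$ from $f^{j-1}$ by Lemma~\ref{bubble}, with $\eps=\eps_j$ and a large
$n=n_j$. Let
$$
Y_j=\{\gamma e^{it}\colon\gamma^{n_j}=1,\ |t|<\sqrt{\eps_j}/n_j\},
\qquad m(Y_j)=\sqrt{\eps_j}/\pi .
$$
We impose two requirements on the growth of $n_j$.

First, there is a closed ball $\mathcal U_j$ about $f^j$ in the disc algebra, of
radius less than $2^{-j}$, all of whose elements $F$ have the following
properties: $F(z)\ne F(z')$ for $z,z'\in\ov\D$ with $|z-z'|\ge1/j$, and
\begin{equation}\label{bump}
(1-|z|)\Bigl|\frac{F''(z)}{F'(z)}\Bigr|>\frac12\qquad
\text{for } z=\gamma e^{-\sqrt{\eps_j}/n_j},\quad\gamma^{n_j}=1 .
\end{equation}
We take $n_j$ so large that $f^j$ is interior to $\mathcal U_{j-1}$, and then
choose $\mathcal U_j\subset\mathcal U_{j-1}$. The limit $f=\lim f^j$ is
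continuous and injective on $\ov\D$, and satisfies \eqref{bump} for all $j$.

Second, we require that $m(X\cap Y_j)\ge\frac12m(X)m(Y_j)$ for each of the sets
$X=\T\setminus(Y_i\cup\dots\cup Y_{j-1})$, $i<j$. This holds for large $n_j$,
since these sets are finite unions of arcs. As $\sum m(Y_j)=\infty$, it follows
that almost every $\zeta\in\T$ lies in infinitely many sets $Y_j$.

For such $\zeta$, infinitely many of the points in \eqref{bump} lie in a fixed
Stolz angle at $\zeta$ and tend to $\zeta$. At a regular point, Cauchy's
estimate gives $(1-|z|)f''(z)/f'(z)\to0$ non-tangentially. Hence almost no point
of $\T$ is regular, and the harmonic measure of $f(\D)$ is singular to length.

Finally, $f^j-f^{j-1}$ vanishes at infinity and has at most simple poles, at the
points $\gamma e^{\eps_j/n_j}$, $\gamma^{n_j}=1$. Since
$\sum_jn_j(1-e^{-\eps_j/n_j})\le\sum_j\eps_j<\infty$, there is a Blaschke
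product $B$ vanishing at the origin and at all the points
$\gamma e^{-\eps_j/n_j}$. Then $B\ov{f^j}\in H^\infty$ for every $j$, and so
$B\ov f\in H^\infty$. Thus $f(\D)$ is a Jordan Nevanlinna domain. \qed

\section{Final remarks}

The condition $f''/f'\in L^1(A)$ is not sufficient for the Nevanlinna property,
as ellipses show. Since ellipses can be arbitrarily close to a disc, no
condition that is stable under small smooth deformations can be sufficient. This
is why Theorem~\ref{closure} is a statement about the closure.

That theorem also has a meaning for approximation. By \cite[Theorem~2.2]{CFP}, a
quasidisc fails condition $(iii)$ exactly when bianalytic polynomials are dense
in $C(\varGamma)$ for its boundary $\varGamma$ and for all nearby curves. Here
``nearby'' refers to the images of $\varGamma$ under $K$-quasiconformal maps
which are conformal inside $\varGamma$, with $K$ sufficiently close to $1$.

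Two questions about domains which are not John domains remain. The first is
whether every Nevanlinna domain with rectifiable boundary is a Smirnov domain.
The second is how fast $\int_{|z|<r}|f''/f'|\,dA$ can grow as $r\to1$ for a
bounded univalent function in a model space. By Theorem~\ref{example} it need
not stay bounded, and the trivial bound is $O(\log\frac1{1-r})$. The relation
between $\eps$ and $\sqrt\eps$ in our construction suggests the order
$(\log\frac1{1-r})^{1/2}$, but we have not proved this.

\end{document}
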